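\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A.1}
\newtheorem*{lemmaB}{Lemma B.1}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\title{Bounded holomorphic functions on deformations of non-amenable Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic Riemann surface whose Laplace spectrum is bounded away from zero is not parabolic, but it may have only constant bounded holomorphic functions. We prove that every such surface is $K$-quasiconformally equivalent to one that carries a non-constant bounded holomorphic function, where $K$ depends only on the bottom of the spectrum. There is no assumption on the topology or the injectivity radius. For Cantor tree and blooming Cantor tree surfaces whose cuffs are comparable within each level and decrease with the level, such a deformation exists exactly when the cuff lengths do not tend to zero.
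\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface belongs to $O_G$, and is called \emph{parabolic}, if it has no Green's function. It belongs to $O_{HB}$ if its bounded harmonic functions are constant, and to $O_{AB}$ if its bounded holomorphic functions are constant. These classes satisfy $O_G\subset O_{HB}\subset O_{AB}$ (Ahlfors--Sario \cite{AS}). For a hyperbolic surface, membership in $O_G$ is equivalent to ergodicity of the geodesic flow.

Parabolicity can often be read from the lengths of the \emph{cuffs}, the boundary geodesics of a pants decomposition. The test case has been the Cantor tree surface, in which pairs of pants are glued along the trivalent tree and there are $2^{n+1}$ cuffs at level $n\ge1$. McMullen \cite{McM} showed that it is not parabolic when its cuff lengths are bounded above and below. Basmajian, Hakobyan and \v Sari\'c \cite{BHS}, \v Sari\'c \cite{Sar} and Pandazis \cite{Pan} located the transition to parabolicity near the lengths $n/2^n$. Bordenave, Dong and \v Sari\'c \cite{BDS} then decided the type of every surface with cuffs bounded above.

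Such criteria are possible because $O_G$ is invariant under quasiconformal maps. The two larger classes are not invariant; for $O_{HB}$ this is due to Lyons \cite{Lyo}. What the coarse geometry of a surface can decide is therefore whether \emph{some} quasiconformal deformation of it leaves these classes. For a plane domain, Bishop's theorem \cite{Bis} shows that a deformation leaves $O_{AB}$ as soon as the complement has positive Hausdorff dimension. That argument needs an embedding in the sphere. In infinite genus one must also make a period vanish around every cycle of every handle.

Let $\lambda_0(X)$ be the bottom of the spectrum of the Laplacian of a complete hyperbolic surface $X=\mathbb H/\Gamma$. We call $X$ \emph{non-amenable} if $\lambda_0(X)>0$. This holds if and only if the critical exponent of $\Gamma$ is less than one \cite{Sul}, and it is a quasiconformally invariant property \cite{FR}. A non-amenable surface can lie in $O_{AB}$, as the complement of the middle-thirds Cantor set does. Benjamini and Kozma \cite{BK} describe a non-amenable graph that does not even have a non-constant bounded harmonic function. We prove that a bounded change of the conformal structure always produces a bounded holomorphic function.

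\begin{theorem}\label{main}
For every $\lambda>0$ there is $K\geq1$ with the following property. Every hyperbolic Riemann surface $X$ with $\lambda_0(X)\ge\lambda$ is $K$-quasiconformally equivalent to a surface that carries a non-constant bounded holomorphic function.
\end{theorem}

In other words, every torsion-free Fuchsian group with critical exponent less than one is quasiconformally conjugate to a Fuchsian group with a non-constant bounded automorphic function. The surface may have cusps, arbitrarily short geodesics, infinite genus and any space of ends.

By Kanai \cite{Kan}, the theorem applies to every surface without cusps that is glued from pairs of pants along a non-amenable graph, with cuff lengths bounded above and below. By Brooks \cite{Bro}, it applies to every regular cover of a closed hyperbolic surface with a non-amenable deck group. For these covers Lyons and Sullivan \cite{LS} found bounded harmonic functions.

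The hypothesis cannot be weakened to $X\notin O_G$. To see this we return to the Cantor tree. A \emph{blooming} Cantor tree is obtained from it by inserting, at some of the cuffs, compact surfaces of bounded genus with two boundary geodesics. We decompose these into pairs of pants, and assign their cuffs to the level at which they were inserted.

\begin{theorem}\label{trees}
Let $X$ be a Cantor tree or blooming Cantor tree surface, with arbitrary twists. Suppose that there are a constant $C$ and a non-increasing sequence $\ell_n$ such that all cuffs of level $n$ have length between $\ell_n/C$ and $C\ell_n$. Then some quasiconformal deformation of $X$ carries a non-constant bounded holomorphic function if and only if $\inf_n\ell_n>0$.
\end{theorem}

Thus the non-parabolic surfaces of \cite{Pan}, with $\ell_n=n^r/2^n$ for large $n$ and $r>1$, stay in $O_{AB}$ under all deformations. The ``only if'' part is a form of Pfluger's classical test \cite{Pfl}. We do not determine in general which amenable surfaces can be deformed out of $O_{AB}$.

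To prove Theorem \ref{main} we cut the surface into pieces and map each piece into a small disc. The maximum principle forces the image to continue past the boundary of that disc. We divide the boundary circle into arcs, cover each arc by a slightly smaller disc, and hand these discs to other pieces along the branches of a forest. Non-amenability supplies the forest, as in the work of Benjamini--Schramm \cite{BS} and Whyte \cite{Why}; Appendix A gives the embedded version that we need. The radii decrease geometrically along the branches, so the function is bounded. The main difficulty is that adjacent pieces must receive almost the same disc, even when they belong to unrelated branches. It is resolved by an energy argument in Appendix B. Away from the forest we use a two-coloured tiling, in the manner of Alexander \cite{Ale}.

\section{Quasiregular functions and a triangulated model of the surface}

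A continuous function $F:X\to\C$ of class $W^{1,2}_{\mathrm{loc}}$ is \emph{$K$-quasiregular} if $\|DF\|^2\le K\det DF$ almost everywhere. If $F$ is not constant, its Beltrami coefficient defines a conformal structure that is $K$-quasiconformally equivalent to $X$, and $F$ is holomorphic for this structure \cite[Chapter 5]{AIM}. So it suffices to construct a non-constant bounded $K$-quasiregular function. From now on $\lambda_0(X)\geq\lambda$, and \emph{uniform} means depending only on $\lambda$.

We extend functions from the boundary of a disc in two ways. First, let the disc be a cone over its boundary, made of finitely many equilateral triangles. Use coordinates $(\rho,t)$, where $0\le\rho\le1$ and $t$ lies on the boundary. Let $\gamma(t)$ be a piecewise smooth closed curve that avoids a point $\zeta$, and suppose that $\arg(\gamma(t)-\zeta)$ has positive derivative on every closed edge. Then
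\begin{equation}\label{cone}
F(\rho,t)=\zeta+\rho\,(\gamma(t)-\zeta)
\end{equation}
is Lipschitz and quasiregular, because its derivative depends only on $t$ and has positive determinant. Second, a bi-Lipschitz embedding of the boundary in the plane extends to a bi-Lipschitz embedding of the disc (Tukia \cite{Tuk}).

By Buser's inequality \cite{Bus}, there is a uniform $h>0$ such that
\begin{equation}\label{iso}
h\,\area(\Omega)\le\operatorname{length}(\partial\Omega)
\end{equation}
for all relatively compact domains $\Omega\subset X$ with piecewise smooth boundary. Put $\varepsilon=\min(h/8,1/10)$. Consider the standard collar of a cusp, or of a simple closed geodesic shorter than $\varepsilon$. Its \emph{neck} is the part where the horocycles, or the equidistant curves, are shorter than $2\varepsilon$. The neck of a geodesic has modulus at least one.

Remove all necks to obtain $X_0$, and fill each boundary curve with a Euclidean disc, called a \emph{cap}. Call two caps \emph{paired} if they replace the two ends of one neck. The resulting surface $Y$ may be disconnected, and it has uniformly bounded geometry. Hence it has a triangulation, uniformly bi-Lipschitz to its equilateral realization, in which the caps are subcomplexes and the vertex degrees are at most a uniform constant $d$.

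For a finite set $W$ of triangles, let $\partial W$ be the set of edges separating $W$ from its complement.

\begin{lemma}\label{tri}
There is a uniform integer $H$ such that $|W|\le H|\partial W|$ for all finite $W$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the part of $W$ in $X_0$, and let $b$ be the number of caps that meet $W$. Next to each cap lies the part of the collar where the curves have length between $2\varepsilon$ and $1$. These annuli are disjoint, and each has area at least $1/2$. If a cap meets $W$, then either its annulus is contained in $W$, or the union of the cap and its annulus meets $\partial W$. Hence $b\le 2\area(\Omega)+C|\partial W|$, with $C$ uniform. By \eqref{iso},
\[
h\,\area(\Omega)\le C|\partial W|+2\varepsilon b\le C'|\partial W|+\tfrac h2\area(\Omega).
\]
Both $\area(\Omega)$ and $b$ are therefore bounded by a uniform multiple of $|\partial W|$, and so is $|W|$.
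\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

\subsection*{A labelled forest}
Let $C_0$ be the absolute integer constant of Lemma B.1. For a positive integer $n$, put
\[
N=C_0n^3,\qquad M=nN,\qquad L=\Big\lceil\frac{\log M}{\log(1+1/(3H))}\Big\rceil .
\]
Since $L=O(\log n)$, we can fix a uniform multiple $n$ of $8$ such that
\begin{equation}\label{nlarge}
n\ge 8(L+d+2).
\end{equation}

Lemma A.1 gives an oriented graph embedded in $Y$. We call its vertices \emph{nodes} and its edges \emph{arcs}. Every vertex of the triangulation is a node, and every node has $M$ outgoing arcs and at most one incoming arc. Each arc crosses $L$ edges of the triangulation. Each triangle meets a uniformly bounded number of nodes and arcs.

At a node $x$, list the outgoing arcs counterclockwise, starting from the incoming arc if there is one. Divide the list into $n$ consecutive blocks of $N$ arcs, and let $C_j(x)$ be the set of endpoints of the $j$th block. All the sets $C_j(x)$ are disjoint.

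Call two nodes \emph{neighbours} if they lie in a common closed triangle or in paired caps. Since $X$ is connected, this makes the set of nodes a connected graph. Its degree is uniformly bounded, and the endpoints of an arc are at uniformly bounded distance in it.

Let $T$ be the rooted tree of finite words in the letters $1,\dots,n$. Lemma B.1 gives a word $f(x)\in T$ for each node $x$, and nodes $y_j(x)\in C_j(x)$, such that
\begin{equation}\label{label}
f(y_j(x))=f(x)j,\qquad \dist_T(f(x),f(x'))\le\Lambda\ \text{ for neighbours }x,x',
\end{equation}
with $\Lambda$ uniform. Keep all nodes, but keep only the arcs from $x$ to $y_1(x),\dots,y_n(x)$. The length of the word increases by one along each of these arcs, so they form a forest of rooted trees. Let $\Theta$ be a thin closed regular neighbourhood of this forest.

\subsection*{The tiles inside $\Theta$}
We construct a tiling of $Y$, together with a model function $\varphi$ on the edges of the tiling.

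Near a node $x$, mark points $c_0(x),\dots,c_n(x)$ on $\partial\Theta$ in counterclockwise order, off the edges of the triangulation. Choose them so that the arc to $y_j(x)$ leaves between $c_{j-1}(x)$ and $c_j(x)$. The incoming arc, if any, arrives between $c_n(x)$ and $c_0(x)$.

Draw a cross-cut of $\Theta$ from $c_0(x)$ to $c_n(x)$, and mark interior points $b_0(x),\dots,b_n(x)$ on it in order. For $0<j<n$, join $b_j(x)$ to $c_j(x)$ by disjoint paths in $\Theta$. We call the paths $b_jc_j$, for $0\le j\le n$, the \emph{legs} of $x$, and the paths $b_{j-1}b_j$ its \emph{rims}.

The legs and rims cut $\Theta$ into closed discs $R_x$, one behind the cross-cut of each node. The positively oriented boundary of $R_x$ begins with
\[
c_0(x),\ b_0(x),\ b_1(x),\ \dots,\ b_n(x),\ c_n(x).
\]
If $x$ is a root, it returns to $c_0(x)$ along $\partial\Theta$. If $x=y_j(x')$, it follows $\partial\Theta$ to $c_j(x')$, passes through $b_j(x')$, $b_{j-1}(x')$ and $c_{j-1}(x')$, and follows $\partial\Theta$ to $c_0(x)$. The one or two paths along $\partial\Theta$ are the \emph{sides} of $R_x$.

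Let $\varphi$ map the rim $b_{j-1}b_j$ to the quarter of the unit circle from $i^{j-1}$ to $i^j$. Let it map the leg $b_jc_j$ to the radial segment from $i^j$ to $i^j/2$. On the sides, $\varphi$ runs clockwise around the circle $|z|=1/2$, as follows.
\begin{itemize}
\item If $x$ is a root, its argument decreases from $n\pi/2$ to $0$.
\item If $x=y_j(x')$, choose $k\equiv j\pmod4$ with $n/2<k\le n/2+4$. The argument decreases from $n\pi/2$ to $k\pi/2$ on the first side, and from $(k-1)\pi/2$ to $0$ on the second.
\end{itemize}
These prescriptions agree at all marked points. By \eqref{nlarge}, $\varphi$ makes at least $L+d+1$ full turns along every side.

\subsection*{The tiles outside $\Theta$}
All vertices of the triangulation lie in $\Theta$. Outside $\Theta$, its edges therefore break into paths with both endpoints on $\partial\Theta$, which we call \emph{cuts}. Within a triangle, each component of the forest reaches the boundary of the triangle. So the cuts divide $Y\setminus\Theta$ into discs. A side contains at most $L+d$ endpoints of cuts.

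Divide the disc $|z|\le1/2$ into a black and a white half by the diameter $\operatorname{Re}z=\operatorname{Im}z$. Then $\varphi$ divides $\partial\Theta$ into alternating black and white intervals. Every side contains at least $L+d$ black intervals in its interior. We may thus choose $\varphi$ along the sides so that the endpoints of cuts lie in distinct black intervals.

Thicken each cut to a rectangle whose two ends are these black intervals. Attach a thin bigon in $Y\setminus\Theta$ to every remaining black interval. These rectangles and bigons are the \emph{black tiles}. What remains of $Y\setminus\Theta$ consists of discs, the \emph{white tiles}, and each of them lies in a triangle.

An edge between a black and a white tile joins the end of a black interval to the beginning of a black interval. Let $\varphi$ map it onto the diameter. When $\partial\Theta$ is oriented as the boundary of $Y\setminus\Theta$, the function $\varphi$ turns counterclockwise along it. Hence, along the boundary of a black or white tile, $\varphi$ travels around the boundary of the half-disc of that colour, one or more times, in the positive direction.

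The vertices of the tiling are the points $b_j(x)$ and $c_j(x)$ and the endpoints of black intervals. Each tile has a uniformly bounded number of edges and meets a uniformly bounded number of triangles. Each triangle contains one of a uniformly finite list of combinatorial pictures. We may therefore draw the tiling so that $Y$ is uniformly bi-Lipschitz to the surface in which every tile is a cone of equilateral triangles over its edges. We use this metric, and let $\varphi$ have constant speed on every edge.

\subsection*{The discs}
Let $0<\eta<1/4$ be a small uniform number, to be chosen below. Give the empty word the centre $0$ and the radius $1$. For a word $w$ and a letter $j$, define
\[
p_{wj}=p_w+2\eta r_w\,e^{i(j-1/2)\pi/2},\qquad r_{wj}=(1-\eta)r_w .
\]
The quantity $|p_w|+2r_w$ does not increase from $w$ to $wj$. So all the discs $|z-p_w|\le r_w$ lie in $|z|\le2$.

For $|\theta|\le\pi/4$ we have
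\[
|e^{i\theta}-2\eta|^2\le1-2\sqrt2\,\eta+4\eta^2<(1-\eta)^2 .
\]
This gives the property on which the construction rests:
\begin{equation}\label{cover}
\text{the quarter circle from $p_w+r_wi^{j-1}$ to $p_w+r_wi^j$ lies in the open disc $|z-p_{wj}|<r_{wj}$.}
\end{equation}

Write $p_x=p_{f(x)}$ and $r_x=r_{f(x)}$. Assign the vertices $b_j(x)$ and $c_j(x)$, and the vertices interior to the sides of $R_x$, to the node $x$. Suppose that an edge, parametrized by $t\in[0,1]$, runs from a vertex assigned to $x$ to a vertex assigned to $x'$. On this edge set
\[
F(t)=(1-t)\big(p_x+r_x\varphi(t)\big)+t\big(p_{x'}+r_{x'}\varphi(t)\big).
\]
In particular, $F=p_x+r_x\varphi$ on the legs and rims of $x$.

The nodes assigned to the vertices of one tile are at uniformly bounded distance from one another. By \eqref{label}, so are their words in $T$. Hence, if $x$ is any one of these nodes,
\begin{equation}\label{close}
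\frac{F-p_x}{r_x}=\varphi+O(\eta)\quad\text{in the $C^1$ norm on every edge of the tile,}
\end{equation}
with a uniform implied constant. There are only uniformly finitely many models $\varphi$ on boundaries of tiles, and they do not depend on $\eta$.

\subsection*{Extension to the tiles}
Consider a black or white tile, and let $\zeta_0$ be the centroid of the corresponding half-disc. The half-disc is convex, so $\arg(\varphi-\zeta_0)$ has positive derivative on every closed edge. By \eqref{close}, if $\eta$ is small, the same holds for $\arg(F-\zeta)$, where $\zeta=p_x+r_x\zeta_0$. Extend $F$ by \eqref{cone}.

We make one further choice here. In each cap select one white tile, whose cone point we call the \emph{centre} of the cap. For paired caps, use the same node $x$, and so the same $\zeta$, for both selected tiles. This is allowed because \eqref{close} remains valid for any node at uniformly bounded distance.

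Next consider a tile $R_x$. Along its boundary $\varphi$ avoids $0$ and has winding number zero. So, for small $\eta$, there is a continuous branch
\[
g=\log\frac{F-p_x}{r_x}\quad\text{on }\partial R_x,\qquad g(b_0(x))=0 .
\]
It maps the rims of $x$ onto the vertical segment from $0$ to $in\pi/2$. Let $\sigma$ be the rest of $\partial R_x$.

In the model, $\log\varphi$ maps $\sigma$ onto a simple polygonal path with right angles. The path goes left from $in\pi/2$, down the line $\operatorname{Re}z=-\log2$, and right to $0$. If $x$ is not a root, it makes one rectangular detour on the way down, out to the imaginary axis and back. By \eqref{close}, $g$ is still an embedding of $\sigma$ without cusps when $\eta$ is small.

We claim that $\operatorname{Re}g<0$ on $\sigma$, except at its endpoints. This is clear on the sides and on the two legs of $x$. If $x=y_j(x')$, then $f(x)=f(x')j$, so \eqref{cover} proves the claim on the rim $b_{j-1}(x')b_j(x')$. The two legs of $x'$ are mapped by $F$ to straight segments with both endpoints in the open disc $|z-p_x|<r_x$. The claim holds on them by convexity.

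Thus $g$ maps $\partial R_x$ onto a positively oriented, piecewise smooth Jordan curve without cusps, lying in the closed left half-plane. Extend $g$ to a bi-Lipschitz embedding of $R_x$, and put $F=p_x+r_xe^g$. This is a quasiregular function with values in the disc $|z-p_x|\le r_x$.

Now fix $\eta$. Up to a similarity of $\C$, the values of $F$ on the boundary of a tile are determined by its model and by the relative positions in $T$ of boundedly many words at bounded mutual distance. So only uniformly finitely many extension problems occur, and we use one fixed solution for each. The resulting function $F:Y\to\C$ is locally Lipschitz, uniformly quasiregular and non-constant on every tile. It satisfies $|F|\le2$.

\subsection*{Restoring the necks}
There is a uniform $\delta\in(0,1)$ such that, near the centre of each cap,
\[
F=\zeta+\delta r_xz^k .
\]
Here $k$ is uniformly bounded, and $z$ is a uniformly quasiconformal coordinate that maps a disc inside the selected tile onto $|z|\le1$. By the finiteness above, the rest of the cap is an annulus of uniformly bounded geometry.

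If the cap replaces a cusp, delete its centre. The punctured cap is uniformly quasiconformally equivalent to the neck of the cusp, by a map that respects the boundary.

Suppose that two caps replace a neck of modulus $m\geq1$. Near their centres, $F$ equals $\zeta+\delta r_xz^k$ and $\zeta+\delta r_x(z')^{k'}$, with the same $\zeta$ and $r_x$. Put $\tau=\tau_0e^{-2\pi m}$, where $\tau_0>0$ is small and uniform. Replace the two coordinate discs by the annulus
\[
\{(z,z'):\ zz'=\tau,\ |z|\le1,\ |z'|\le1\}.
\]
Fix a smooth function $\chi$, with $0\le\chi\le1$, that equals $1$ on $|z|\le1/2$ and vanishes near $|z|=1$. On the annulus define
\[
F=\zeta+\delta r_x\big(\chi(z')z^k+\chi(z)(z')^{k'}\big).
\]
This agrees with the old function near both boundary circles, and it is holomorphic where $|z|,|z'|\le1/2$. Where $|z|\ge1/2$, the expression in parentheses differs from $z^k$ by $O(\tau_0)$ in the $C^1$ norm. The same holds at the other end. So $F$ is uniformly quasiregular on the annulus if $\tau_0$ is small.

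The two caps have now become a flat cylinder of modulus $m+O(1)$ with an annulus of bounded geometry at each end. This is uniformly quasiconformally equivalent to the neck, by a map that respects the boundary.

Making these changes at all caps, we obtain a surface that is uniformly quasiconformally equivalent to $X$. It carries a non-constant, uniformly quasiregular function with $|F|\le4$. This proves Theorem \ref{main}. \qed

\subsection*{Cantor trees}
Let $X$ be as in Theorem \ref{trees}. If $\inf\ell_n>0$, then $X$ has bounded geometry and is roughly isometric to the trivalent tree. A linear isoperimetric inequality is preserved by rough isometries of spaces of bounded geometry \cite{Kan}. So $\lambda_0(X)>0$ by Cheeger's inequality, and Theorem \ref{main} applies.

Suppose that $\ell_n\to0$, and let $F$ be a bounded holomorphic function on a quasiconformal image of $X$. Consider the images of the collars of the $2^{n+1}$ outermost cuffs of level $n$. They contain conformal cylinders $(\mathbb R/2\pi\mathbb Z)\times[0,T_n]$, with $T_n\to\infty$, which we orient outwards. Let $A_n(t)$ be the integral of $|F'|^2$ over the compact subsurface bounded by the circles at height $t$. Stokes' theorem and Wirtinger's inequality give
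\[
A_n(t)=\tfrac12\sum\operatorname{Im}\oint\overline F\,dF\le\tfrac12\sum\oint|\partial_\theta F|^2\,d\theta=\tfrac12A_n'(t),
\]
where the sums run over these circles. Hence $A_{n+1}(0)\ge e^{2T_n}A_n(0)$. On the other hand, Cauchy's estimate on the middle circles gives $A_n(0)\le\frac12A_n'(T_n/2)\le C2^n$ for large $n$. Since $T_n\to\infty$, all $A_n(0)$ vanish, and $F$ is constant. This proves Theorem \ref{trees}. \qed

\section*{Appendix A}

We construct the embedded graph. Its arcs have length of order only $\log M$, and this is what makes \eqref{nlarge} possible.

\begin{lemmaA}
Let $Y$ be a triangulated surface such that $|W|\le H|\partial W|$ for every finite set $W$ of triangles, where $H$ is an integer. Let $M\ge2$ be an integer, and put $q=1+1/(3H)$ and $L=\lceil\log M/\log q\rceil$. There is an oriented graph embedded in $Y$ with the following properties.
\begin{enumerate}
\item Every vertex of the triangulation is a node with no incoming arc. All other nodes are interior to triangles.
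\item Every node has $M$ outgoing arcs and at most one incoming arc.
\item Every arc crosses edges of the triangulation exactly $L$ times, transversally.
\item The number of nodes and arcs that meet the interior of a triangle is bounded in terms of $H$ and $M$.
\end{enumerate}
\end{lemmaA}

\begin{proof}
Assign each vertex to one of the triangles containing it. We first construct the graph over a finite set $W$ of triangles, and let arcs stop when they leave $W$.

By the max-flow min-cut theorem, there is an integer flow $\theta$ across the edges, of size at most $H$ on each edge, with net outflow $1$ from every triangle of $W$. We may assume that nothing enters $W$ from outside. After cancelling cycles, the triangles of $W$ can be ordered so that the flow always goes from earlier to later ones. A side of a triangle is an \emph{entrance} or an \emph{exit} if it carries non-zero flow inwards or outwards, respectively. Every triangle has an exit.

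We draw weighted strands through the triangles in this order. Put $B=36H^2M$. We maintain the condition that all weights are at least $1$, and that the total weight crossing an edge $e$ is at most $B\theta(e)$. In a triangle we do the following.

Multiply the weights of the entering strands by $q$. Whenever a weight has become at least $M$, end that strand at a new node, and start $M$ parallel strands of weight $1$ from the node. This does not increase the total weight, and afterwards every weight is less than $M$. Also start $M$ strands of weight $1$ from each corner assigned to the triangle.

Now lead all strands to the exits without crossings. If there is just one exit, send them all to it in order. Otherwise there is at most one entrance, and every corner lies on an exit. Send the strands from a corner to an adjacent exit, next to that corner. If there is an entrance, divide the strands from it into two consecutive groups, one for each exit. Choose the groups so that their weights are proportional to the flows through the exits, up to an error of at most $M$.

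Let $\theta_+\le3H$ be the total outflow of the triangle, so that its inflow is $\theta_+-1$. An exit $e$ receives weight at most
\[
\frac{\theta(e)}{\theta_+}\,qB(\theta_+-1)+4M\le B\theta(e)\Big(1-\frac1{9H^2}\Big)+4M\le B\theta(e).
\]
So the condition is maintained. At most $BH$ strands cross any edge, which gives (4). A strand that starts with weight $1$ ends after exactly $L$ crossings, unless it leaves $W$ first.

Let $W$ exhaust $Y$. Only finitely many pictures can occur in each triangle, so a diagonal argument gives the required graph.
\end{proof}

\section*{Appendix B}

We construct the labelling \eqref{label}. As before, $T$ is the tree of finite words in $1,\dots,n$, in which $w$ is adjacent to $wj$. It is essential that the constant $C_0$ below does not depend on the degree $D$, because in Section 3 the degree depends on $N$.

\begin{lemmaB}
There is an absolute integer constant $C_0$ with the following property. Let $V$ be an infinite connected graph of degree at most $D$. Let $C_j(x)\subset V$, for $x\in V$ and $1\le j\le n$, be pairwise disjoint sets of size $N\ge C_0n^3$. Then there are a map $f:V\to T$ and vertices $y_j(x)\in C_j(x)$ such that
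\[
f(y_j(x))=f(x)j,\qquad \dist_T(f(x),f(x'))\le2\log_4(640D^2)\ \text{ for adjacent }x,x'.
\]
\end{lemmaB}

\begin{proof}
We place charges on $V$ one at a time. The word $f(x)$ will minimize the potential that they create at $x$.

\medskip\noindent\emph{The kernel.}
Let $S$ be the adjacency matrix of $V$. Let $P(x,y)=1$ if $y\in\bigcup_jC_j(x)$, and $P(x,y)=0$ otherwise. On $\ell^2(V)$ we have $\|S\|\le D$. The rows of $P$ have disjoint supports, so $\|P\|=\sqrt{nN}$. Define
\[
A=\frac S{2D}+\frac{P+P^{\mathsf T}}{4\sqrt{nN}},\qquad G=\sum_{k\ge0}\frac{A^k}{(k+1)^2}.
\]
Then $\|A\|\le1$, and $G$ is a symmetric matrix with positive entries and $G(x,x)\le2$. Comparing the coefficients of the powers of $A$ gives the entrywise inequalities
\begin{equation}\tag{B.1}
AG\le4G,\qquad G^2\le16G .
\end{equation}

\medskip\noindent\emph{Potentials.}
A \emph{charge} is a triple $(y_\alpha,v_\alpha,s_\alpha)$, consisting of a position in $V$, a word in $T$ and a positive mass. For a finite non-empty family of charges, put
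\[
U(x,v)=\sum_\alpha s_\alpha G(x,y_\alpha)\,4^{\dist(v,v_\alpha)},\qquad m(x)=\min_{v\in T}U(x,v).
\]
A word that attains the minimum is a \emph{minimizer} at $x$. By (B.1),
\begin{equation}\tag{B.2}
U(x',v)\le8D\,U(x,v)\ \text{ for adjacent }x,x',\qquad
\sum_{y\in C_j(x)}U(y,v)\le16\sqrt{nN}\,U(x,v).
\end{equation}

Let $v$ be a minimizer at $x$. Let $u$ be the part of $U(x,v)$ contributed by the charges whose words lie in one component of $T\setminus\{v\}$. Moving $v$ one step into that component gives $u/4+4(m(x)-u)\ge m(x)$. So the charges outside any one component contribute at least $m(x)/5$. If two words lie in different components, or one of them is $v$, then the geodesic between them passes through $v$. Therefore
\begin{equation}\tag{B.3}
U(x,v')\ge\tfrac15\,4^{\dist(v,v')}m(x)\quad\text{for all }v'\in T,
\end{equation}
and
\begin{equation}\tag{B.4}
m(x)^2\le5\sum_{\alpha,\beta}s_\alpha s_\beta\,G(x,y_\alpha)G(x,y_\beta)\,4^{\dist(v_\alpha,v_\beta)}.
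\end{equation}

Call a charge \emph{clean} if $U(y_\alpha,v_\alpha)\le3s_\alpha$, and \emph{dirty} otherwise. Every word $v\ne v_\alpha$ satisfies $U(y_\alpha,v)\ge4s_\alpha$. So the word of a clean charge is the unique minimizer at its position. Adding charges increases $U$, so a dirty charge stays dirty.

\medskip\noindent\emph{The process.}
Start with one charge of mass $1$. Visit the vertices of $V$ in a sequence that contains each of them infinitely often. At a visit to $x$, select a minimizer $v$ at $x$, and the integer $k$ with $2^{k-1}<m(x)\le2^k$. If for every $j$ there is a clean charge tagged $(x,k,v,j)$, do nothing.

Otherwise take a $j$ for which there is none. Since $U(x,vj)\le4\cdot2^k$, inequality (B.2) gives a vertex $y\in C_j(x)$ with
\[
U(y,vj)\le s/8,\qquad\text{where }s=512\sqrt{n/N}\;2^k .
\]
Add the charge $(y,vj,s)$, and tag it $(x,k,v,j)$.

For given $x$ and $k$, at most $n+2$ words $v$ are ever selected. Indeed, consider the first visit to $x$ with this value of $k$. Any word selected later with the same $k$ already satisfied $U(x,v)\le2^k<2m(x)$ at that visit. By (B.3), it is within distance one of the word selected then.

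\medskip\noindent\emph{The energy estimate.}
At any stage, put
\[
E=\sum_\alpha s_\alpha^2,\qquad I=\sum_{\alpha\ne\beta}s_\alpha s_\beta\,G(y_\alpha,y_\beta)\,4^{\dist(v_\alpha,v_\beta)}.
\]
Adding a charge of mass $s$ increases $I$ by at most $s^2/4$. So $I\le E/4$.

A charge contributes at most $2s_\alpha$ to $U(y_\alpha,v_\alpha)$. If it is dirty, the other charges contribute more than $s_\alpha$. Hence
\[
\sum_{\alpha\ \mathrm{dirty}}s_\alpha^2\le I\le E/4 .
\]
Summing (B.4) over $x$ and using (B.1), we obtain
\begin{equation}\tag{B.5}
\sum_xm(x)^2\le80(2E+I)\le240E .
\end{equation}
Each tag is carried by at most one clean charge. For given $x$ and $k$ there are at most $n(n+2)\le3n^2$ tags, and only integers $k$ with $2^k<2m(x)$ have occurred. Therefore
\[
\sum_{\alpha\ \mathrm{clean}}s_\alpha^2\le1+\sum_x3n^2\cdot512^2\,\frac nN\cdot6\,m(x)^2\le1+\frac{C_1n^3}{N}\,E,
\]
where $C_1$ is an absolute constant. Take $C_0\ge4C_1$. Then $E\le1+E/2$, so $E\le2$ at every stage.

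\medskip\noindent\emph{Stabilization.}
Fix $x$. The number $m(x)$ is positive, does not decrease, and is bounded by (B.5). So only finitely many pairs $(k,v)$ are selected at $x$, and the charges added at visits to $x$ have masses bounded below. Since $E\le2$, only finitely many charges are added at these visits.

Choose a pair $(k,v)$ that is selected at infinitely many visits to $x$, and put $f(x)=v$. For each $j$, one of the finitely many charges tagged $(x,k,v,j)$ is clean at arbitrarily late times. It therefore stays clean forever. Let $y_j(x)$ be its position. Once this charge has been placed, $vj$ is the only minimizer at $y_j(x)$. Hence $f(y_j(x))=f(x)j$.

Finally, $U(x,f(x))$ does not decrease, and it equals $m(x)$ at arbitrarily late times. As $m(x)$ converges, we have $U(x,f(x))\le2m(x)$ at all sufficiently late times. If $x'$ is adjacent to $x$, then (B.2) gives, at all sufficiently late times,
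\[
U(x,f(x'))\le16D\,m(x')\le128D^2m(x).
\]
By (B.3), both $f(x)$ and $f(x')$ lie within distance $\log_4(640D^2)$ of a minimizer at $x$. This proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} L. Ahlfors and L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.
\bibitem{Ale} J. W. Alexander, Note on Riemann spaces, Bull. Amer. Math. Soc. 26 (1920).
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.
\bibitem{BHS} A. Basmajian, H. Hakobyan and D. \v Sari\'c, The type problem for Riemann surfaces via Fenchel--Nielsen parameters, Proc. London Math. Soc. 125 (2022).
\bibitem{BK} I. Benjamini and G. Kozma, Nonamenable Liouville graphs, arXiv:1010.3365.
\bibitem{BS} I. Benjamini and O. Schramm, Every graph with a positive Cheeger constant contains a tree with a positive Cheeger constant, Geom. Funct. Anal. 7 (1997).
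\bibitem{Bis} C. J. Bishop, Quasiconformal mappings which increase dimension, Ann. Acad. Sci. Fenn. Math. 24 (1999).
\bibitem{BDS} C. Bordenave, X. Dong and D. \v Sari\'c, Quadratic differentials and random walks on the dual graph of a pants decomposition, arXiv:2604.11985.
\bibitem{Bro} R. Brooks, The fundamental group and the spectrum of the Laplacian, Comment. Math. Helv. 56 (1981).
\bibitem{Bus} P. Buser, A note on the isoperimetric constant, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).
\bibitem{FR} J. L. Fern\'andez and J. M. Rodr\'iguez, The exponent of convergence of Riemann surfaces. Bass Riemann surfaces, Ann. Acad. Sci. Fenn. Ser. A I Math. 15 (1990).
\bibitem{Kan} M. Kanai, Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds, J. Math. Soc. Japan 37 (1985).
\bibitem{Lyo} T. Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, J. Differential Geom. 26 (1987).
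\bibitem{LS} T. Lyons and D. Sullivan, Function theory, random paths and covering spaces, J. Differential Geom. 19 (1984).
\bibitem{McM} C. McMullen, Hausdorff dimension and conformal dynamics III: Computation of dimension, Amer. J. Math. 120 (1998).
\bibitem{Pan} M. Pandazis, Non-ergodicity of the geodesic flow on Cantor tree surfaces, arXiv:2310.10415.
\bibitem{Pfl} A. Pfluger, Sur l'existence de fonctions non constantes, analytiques, uniformes et born\'ees sur une surface de Riemann ouverte, C. R. Acad. Sci. Paris 230 (1950).
\bibitem{Sar} D. \v Sari\'c, Quadratic differentials and foliations on infinite Riemann surfaces, arXiv:2207.08626.
\bibitem{Sul} D. Sullivan, Related aspects of positivity in Riemannian geometry, J. Differential Geom. 25 (1987).
\bibitem{Tuk} P. Tukia, The planar Sch\"onflies theorem for Lipschitz maps, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980).
\bibitem{Why} K. Whyte, Amenability, bilipschitz equivalence, and the von Neumann conjecture, Duke Math. J. 99 (1999).
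\end{thebibliography}

\end{document}
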